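# Inequivalent representations of matroids over all finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geelen and Whittle proved that 4-connected matroids have boundedly many inequivalent representations over each prime field. We extend this to every finite field, with an explicit connectivity hypothesis. Over GF(8), 4-connectivity suffices, which completes the list of fields for which it does. Over GF($q$) with $q=p^k$, vertical $2kp\lceil\log_2q\rceil$-connectivity suffices. For non-prime $q$ this is optimal up to a factor $O(\log q)$.

## 1. Results

Representations are *equivalent* if they differ by row operations and column scalings. We write $\lambda(X)=r(X)+r(E-X)-r(M)$ and otherwise follow [10].

**Previous results.** Three-connected matroids have boundedly many inequivalent GF($q$)-representations exactly when $q\le5$ (Kahn [7]; Oxley, Vertigan and Whittle [11]). Geelen and Whittle [6] proved boundedness for 4-connected matroids when $q$ is prime. Geelen, Gerards and Whittle [3] showed that this fails for every non-prime $q\ge9$. These results leave $q=8$ open.

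I also recall an announcement by Geelen, Gerards, Huynh and van Zwam, connected with the project [4], that some unspecified connectivity suffices over each finite field. I know of no published proof or explicit value.

**New results.** For $q=p^k$ with $p$ prime, put
$$\kappa=\kappa(q)=\begin{cases}4&\text{if }k=1\text{ or }q\in\{4,8\},\\ 2kp\lceil\log_2q\rceil&\text{otherwise.}\end{cases}$$

**Theorem 1.** *For every prime power $q$ and integer $s$ there is an integer $N(q,s)$ with the following property. Let $M$ be a 3-connected matroid such that $\min(|X|,|E-X|)\le s$ whenever $\lambda(X)\le\kappa(q)-2$. Then $M$ has at most $N(q,s)$ inequivalent representations over GF($q$).*

**Corollary 2.**

1. *Vertically $\kappa(q)$-connected matroids have boundedly many inequivalent GF($q$)-representations.*
2. *Four-connected matroids have boundedly many inequivalent GF($q$)-representations if and only if $q$ is prime or $q\in\{4,8\}$.*
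3. *For non-prime $q\ge9$, the least vertical connectivity that forces boundedness is at least $(k-1)(p-1)+2$. Thus $\kappa(q)$ is optimal within a factor $8\lceil\log_2q\rceil$.*

The prime case is due to [6]. Our proof does not use it. We do not compute $N(q,s)$.

We use Ramsey's theorem, the sunflower lemma, and the following results.

- **Tutte** (see [10]). If $M$ is connected, then $M\backslash e$ or $M/e$ is connected. For disjoint $X,Y$, some minor on $X\cup Y$ has $\lambda(X)=\min\{\lambda_M(Z):X\subseteq Z\subseteq E-Y\}$ (the linking theorem).
- **Lemos and Oxley** [8]. A connected matroid with at least two elements, whose largest circuit and cocircuit have sizes $c$ and $c^*$, has at most $cc^*/2$ elements.
- **Olson** [9]. Every sequence of $k(p-1)+1$ elements of $\mathbb Z_p^k$ has a nonempty zero-sum subsequence.

The proof finds a block-triangular minor whose blocks distinguish many representations, and uses connectivity to attach the blocks more firmly. It then shows that firmly attached blocks are determined by bounded data. The Ramsey arguments are in the spirit of [2], and the use of nested separations owes ideas to [1, 5, 6]. Lemma 9 is related to [12, 13].

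## 2. Matrices

Let $F=\mathrm{GF}(q)$. We regard a representation as a subspace of $F^E$. Given a basis $B$, it is the row space of a unique matrix $[I\mid A]$. Elements of $B$ are *rows*, the other elements are *columns*, and both are *vertices*. A row $z$ and a column $y$ are *adjacent* if $A_{zy}\neq0$. **Each submatrix has the same rank in all representations of $M$.**

For $S\subseteq E$, the submatrix $A[S]$ represents a minor $M[S]$. Every represented minor arises this way for some basis. The minor is connected exactly when $S$ induces a connected graph. Two representations are *equivalent on $S$* if their submatrices differ by scalings. Equivalently, their alternating products around all induced cycles in $S$ agree.

A *pivot* on an edge $zy$ exchanges $z$ and $y$ in the basis. It replaces each entry $A_{z'y'}$ outside their row and column by $A_{z'y'}-A_{z'y}A_{zy'}/A_{zy}$. Pivoting on a set $J$ with $A[J]$ nonsingular is a sequence of such pivots. Pivots inside $S$ do not change $M[S]$.

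The *trace* of a vertex on $S$ is its vector of entries with $S$. For $S\subseteq N$, the *cut rank* $\lambda_N(S)$ is the rank of the traces of $N-S$ on $S$. This is the connectivity function of $M[N]$. Submodularity of rank gives
$$\lambda_{N-v}(Y\cap Z)+\lambda_N(Y\cup Z)\le\lambda_{N-v}(Y)+\lambda_N(Z)\qquad(v\in Z-Y).\tag{1}$$
A set that splits $t$ disjoint, pairwise non-adjacent connected sets has cut rank at least $t$.

Suppose that all sets between two given sets have cut rank at least $t$. Those attaining $t$, called *tight*, are closed under union and intersection. If $Y$ and $Y+v$ are tight, then $\{v\}$ is a step in every maximal nested sequence of tight sets.

A *test* is a specified represented minor isomorphic to $U_{2,4}$. Its *value* is its cross-ratio. A set of cut rank at most 1 never contains exactly two elements of a test. To *collapse* such a set, drop all its vertices except one having an outside neighbour, if there is one.

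**Lemma 3.**

(a) *If $S$ is connected and $\rho\in S$, then two representations that are inequivalent on $S$ differ on a test of $M[S]$ containing $\rho$.*

(b) *A test with at most one element in a collapsed set survives with the same value, that element being replaced by the retained vertex.*

*Proof.* (a) Pivots shorten an induced cycle on which the representations differ to a 4-cycle $L$, which is a test. Repeatedly pivoting on the first edge of a shortest path from $\rho$ to $L$, we may assume that $\rho$ is in $L$ or adjacent to it. In the latter case, up to duality, $\rho$ is a point on the line $L$. Either it is parallel to a point of $L$, or the cross-ratios involving $\rho$ determine that of $L$.

(b) The set is attached by a direct sum or a 2-sum, and the retained vertex acts as the basepoint. Removing the whole set amounts to deleting or contracting the basepoint. A single remaining element that is neither a loop nor a coloop is a copy of the basepoint. ∎

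A *doubled circuit* is a circuit with each element replaced by a parallel pair.

**Lemma 4.** *Let $H$ be connected, and suppose that some extra rows have traces of rank $a\ge1$ on $H$. After pivots inside $H$, there is a connected $H'\subseteq H$ with exactly $a$ columns on which the traces still have rank $a$. Each $m$-element cocircuit of $M[H']$ gives a $U_{1,m}$-minor. Each $m$-element circuit with $m\ge3$ gives a doubled $m$-circuit minor.*

*Proof.* The case $a=1$ is trivial. Otherwise choose $H'$ connected and as small as possible with trace rank $a$, and let $M'=M[H']$. Pivoting and dropping rows preserve this rank. Hence every $M'/e$ is disconnected, and every $M'\backslash e$ is connected. Dropping any column must therefore lower the rank, so there are $a$ columns.

For a cocircuit, contract its complement. For a circuit $D$ and $e\in D$, choose a component $Y_e$ of $M'/e$ avoiding $D-e$, and a circuit $D_e\subseteq Y_e+e$ through $e$. For $f\in D-e$, the set $D_e$ is a circuit of $M'/f$ meeting $D-f$, so it avoids $Y_f$. Contracting all but one element of each $D_e-e$ now doubles $D$. ∎

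A *spider* is an induced subdivided star. In the next lemma, "many" means a number tending to infinity.

**Lemma 5.** *Let $H$ be connected.*

(a) *If extra rows have traces of large rank on $H$, then, after pivots inside $H$, they have large rank on a spider in $H$ with legs of length at most 2.*

(b) *If many extra rows have neighbours in $H$, then, after pivots inside $H$, many of them are the leaves of a spider with legs of length at most 3 and all other vertices in $H$.*

*The same holds for extra columns.*

*Proof.* (a) Apply Lemma 4 and [8]. Either resulting minor contains a spider whose leaves are many columns on which the traces have full rank.

(b) We are done if, after any pivots, a vertex of $H$ is adjacent to many extra rows. Otherwise the trace rank is large. Match extra rows to the leaves in (a). Each vertex of $H$ has boundedly many extra neighbours, so a large submatching gives an induced spider. ∎

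## 3. A counterexample

Suppose that Theorem 1 fails for $q$ and $s$. Take matroids $M_1,M_2,\dots$ satisfying its hypotheses whose numbers of inequivalent representations tend to infinity. Fix a non-principal ultrafilter on the indices.

From now on, each object is a sequence of objects, one for each $M_m$, and assertions hold for almost all $m$. We suppress $m$. A number is *bounded* if it is at most a constant, and *large* otherwise. "Many" and "long" refer to large numbers.

With bounded parameters, Ramsey's theorem and the sunflower lemma turn large families into large subfamilies. If a configuration exists with $t$ members for every fixed $t$, then it exists with many members. A quantity that is bounded for every choice of a vertex is uniformly bounded, by choosing the worst vertex.

Let $\mathcal A$ be the set of all representations of $M$. Fix $A\in\mathcal A$, to which unqualified statements about entries refer.

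A family of functions on $\mathcal A$ is *tame* if it takes boundedly many joint values. We also call it *bounded data*. An example is the submatrix on a bounded set. A family is *rich* if it has many members and no large subfamily is tame.

**(R)** *A non-tame family of functions, each with boundedly many values, has a rich subfamily.*

Indeed, greedily choose $\phi_1,\phi_2,\dots$ so that, for each $i$, two representations agree on all earlier functions but differ on $\phi_i$. Any $t$ of these functions take more than $t$ joint values.

For disjoint sets $P,K$, let $[P|K]$ be the function recording the submatrix on $K\cup P$, without the entries inside $K$, up to scaling the vertices of $P$.

**Lemma 6.** *For some basis there are a bounded set $K$ and disjoint bounded sets $P_i$ such that $([P_i|K])_i$ is rich.*

*Proof.* Call a cycle *short* if it has length at most 30. We prove the following by induction on the fixed integer $t$.

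> If $\mathcal B\subseteq\mathcal A$ has many equivalence classes on $S$, then, after pivots inside $S$, the short cycles in $S$ take at least $t$ joint values on $\mathcal B$.

The lemma then follows from (R) and the sunflower lemma.

Pivot to obtain a 4-cycle $L$ whose value is not constant on $\mathcal B$. Take a subfamily that is constant on $L$ and still has many classes. If it has many classes on the vertices neither in nor adjacent to $L$, apply induction there. The cycle $L$ supplies one more value.

Otherwise, remove the neighbourhoods of the four vertices of $L$ one at a time. We find a vertex $o$, say a row, a set $Y$ of its neighbours, and a set $S'$ of other non-neighbours, with many classes on $S'\cup Y+o$ but boundedly many on $S'$. Pass to a subfamily with many classes, and rescale, so that all entries inside $S'$ and between $o$ and $Y$ are fixed. The class is now determined by the $H\times Y$ submatrices, each up to a scalar, as $H$ ranges over the components of $S'$.

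Suppose that each of these takes boundedly many values. Choose components and pairs of representations as in (R). At most two columns witness that a pair is not proportional on its component $H$. Apply the dual of Lemma 4 to these at most four vectors. After pivots inside $H$, the pair is inequivalent on $H'\cup Y+o$, where $H'$ is connected with at most four rows. It therefore differs on a short cycle. Pivots in different components do not interfere, so short cycles take many joint values.

Suppose instead that one $H\times Y$ submatrix takes many values. If a single column does, apply Lemma 5(a) to those values. If not, choose columns and pairs as in (R), and apply Lemma 5(b) to their nonzero differences. Either way, the entries between $Y$ and a spider of radius at most 2 take many values. Again short cycles take many joint values. ∎

## 4. Chains

A *chain* consists of disjoint sets $R,P_1,\dots,P_n,C$ with $n$ large. Here $R$ consists of rows, $C$ consists of columns, and $A[R,C]$ is invertible of bounded order $w$. Vertices of the *blocks* $P_i$ have *labels*
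$$c_y=A[R,y],\qquad f_z=A[z,C]A[R,C]^{-1}.$$
For a row $z\in P_i$ and a column $y\in P_j$ we require
$$A_{zy}=f_zc_y\quad(i<j),\qquad A_{zy}=0\quad(i>j).\tag{2}$$
These are rank conditions, so they hold in every representation. Shrinking or discarding blocks, merging consecutive blocks, and dualizing with the order reversed all give chains. A chain is *rich* if $([P_i|R\cup C])_i$ is rich.

Vertices $z,y$ in one block are *tied* if $A_{zy}\ne0$ or $f_zc_y\ne0$. The chain is *tied* if each block is connected by ties and all blocks have the same sets of labels.

For a tied chain, let $a$ and $b$ be the ranks of the column labels and row labels. Its *dimension* is $d=a+b$. It is a *ring* if some $f_zc_y\ne0$, and a *star* otherwise. The blocks of a star are connected and pairwise non-adjacent.

A *hidden set* is a subset of a block with at least two vertices and cut rank at most 1 in the chain. A tied chain without hidden sets is *clean*. Collapsing hidden sets and passing to a large subfamily makes a tied chain of dimension at least 2 clean, preserving its dimension and type. By Lemma 3, a test survives this process unless three of its elements lie in a hidden set.

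**Lemma 7.**

(a) *Let $T,P_1,\dots,P_n,T'$ partition $N$, with $n$ large. Suppose that $\lambda_{T\cup T'}(T)$ and all $\lambda_N(T\cup P_1\cup\dots\cup P_j)$ equal the same bounded $w$. After pivots inside $T\cup T'$, the $P_i$ are the blocks of a chain with $R\subseteq T$ and $C\subseteq T'$. The traces of $R\cup C$ on $\bigcup P_i$ span those of $T\cup T'$.*

(b) *Let $K$ be bounded, and let many disjoint sets $P_i$ have bounded cut rank in $K\cup\bigcup P_i$. After pivots inside a bounded set $K^+\supseteq K$, many $P_i$ are the blocks of a chain. Here $R\cup C\subseteq K^+$, and its traces on the blocks span those of $K^+$.*

*Proof.* (a) Pivot on edges between rows of $T'$ and columns of $T$ until none remain. Then $A[T,T']$ has rank $w$, so choose an invertible submatrix $A[R,C]$ of that order. This accounts for the whole rank of each cut, which gives the assertions.

(b) In each $P_i$ choose a bounded tuple of vertices whose outside traces span those of $P_i$. By Ramsey's theorem, assume that entries among $K$ and these tuples depend only on the order of the indices. Let $T$ consist of $K$ and the first tuple, and let $T'$ be the last tuple. Apply (a), with $K^+=T\cup T'$. ∎

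We record what (b) preserves. Any boundedly many vertices may be included in the tuples. For positions $z,y$ in a tuple and $i<j$, the pivots change
$$A_{z_iy_i},\qquad A_{z_iy_j},\qquad A_{z_jy_i}$$
by the same amount. Thus $z_i,y_i$ become tied exactly when these three entries were not all equal. Also $f_zc_y\ne0$ exactly when the last two differed.

The dimension of a tie component is the rank of the original traces of $K^+$ on it. For $P\subseteq Q\subseteq P_i$, the old $[P|K]$ is determined by the new $[Q|R\cup C]$ and bounded data. In particular, enlarging the bounded blocks of a tied chain and taking the tie components containing them preserves richness and being a ring, and does not lower the dimension.

**Lemma 8.** *In a tied chain with $d\ge2$, a set $S\subseteq\bigcup P_i$ of cut rank at most 1 lies in two consecutive blocks. This holds for any number of blocks.*

*Proof.* The set contains no whole block. Suppose that it meets $P_i$ and $P_j$ with $j\ge i+2$. Choose ties $xx'$ in $P_i$ and $tt'$ in $P_j$ with $x,t\in S$ and $x',t'\notin S$. The traces of $x,t$ outside $S$ are nonzero and proportional. By duality assume that they are columns.

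Since $A_{t'x}=0$, we have $A_{t't}=0$, and so $f_{t'}c_t\ne0$. Take a row $z\in P_{i+1}$ with label $f_{t'}$. It has a neighbour in $C$, so $z\notin S$. But $A_{zt}\neq0=A_{zx}$, a contradiction. ∎

## 5. Chains determined by bounded data

For disjoint $O,P$, the *view of $P$ from $O$* lists the represented minors of $M[O\cup P]$ on $O$, for all ways of deleting and contracting $P$. These minors are actual subspaces of $F^O$, not taken up to scaling.

**Lemma 9.** *Suppose that two representations have the same view of $P$ from $O$, but differ on a test $L$ of $M[O\cup P]$. Then some $S\subseteq P$ with $\lambda_{O\cup P}(S)\le1$ contains three elements of $L$.*

*Proof.* Suppose not. Collapse subsets of $P$ of size at least two and cut rank at most 1 until none remain. The component containing the test meets $O$. By Lemma 3(a), we may assume that $L$ meets $O$. Among counterexamples with this property, minimize $|P|$.

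No $e\in P$ lies in $\mathrm{cl}(O)$. Otherwise the view determines the position of $e$ in the span of $O$, up to scaling. After scaling $e$, the views of $P-e$ from $O+e$ agree, contradicting minimality. Dually, no $e\in P$ lies in $\mathrm{cl}^*(O)$.

Suppose that $P\not\subseteq L$. Removing any $e\in P-L$ as the test prescribes must create a set $S_e$ as in the statement. So $|L\cap P|=3$, and $S_e$ and $S_e+e$ are tight, of cut rank 2, between $L\cap P$ and $P$. Their union over all $e$ is $P$. The last step of a maximal nested sequence gives $\lambda(P-e)=\lambda(P)$. Then $e$ lies in $\mathrm{cl}(O)$ or $\mathrm{cl}^*(O)$, a contradiction.

Hence $P\subsetneq L$. Display $L$ as a 4-cycle. Every vertex of $P$ has a neighbour in $P$, so, up to duality, $P$ is an edge $zy$ or a path $yzy'$. The view determines the matrix on $O$ and each trace on $O$ up to a scalar, before and after pivots inside $P$.

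For an edge, the change caused by pivoting determines $[P|O]$. For a path in which $z$ has a neighbour in $O$, the two pivots do so. Otherwise $y,y'$ have independent traces, since $\lambda(P)\ge2$. Then the trace of $y'$ after pivoting on $zy$ determines $[P|O]$. In each case the representations agree on $L$. ∎

**Lemma 10.** *Every chain has many consecutive blocks whose union has tame views from both $R$ and $C$.*

*Proof.* It suffices to treat $R$, and then apply the dual statement to the blocks obtained. Merge the chain into $2q^w+1$ blocks, each containing many original blocks. The view of a block $P$ from $R$ consists of the spaces
$$\sigma(I)=\Big\{\sum_{y\in I}t_yc_y:\ \sum_{y\in I}A_{zy}t_y=0\text{ for all rows }z\in I\Big\},\qquad I\subseteq P.$$

Call $J\subseteq P$ *admissible* if $A[J]$ and $A[J]-f_Jc_J$ are both nonsingular. A *move* pivots on such a set and drops it. This multiplies $A[R,C]$ and all later column labels by $g=1-c_JA[J]^{-1}f_J$. The matrix $g$ is invertible, since
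$$\det g=\det(A[J]-f_Jc_J)/\det A[J].$$
The result still satisfies (2). Labels in earlier blocks and entries inside other blocks are unchanged.

Process the blocks in order, keeping a list of reference vertices. If moves in the current block can produce a nonzero label not parallel to that of a reference on the same side, perform them, record the vertex, and go on to the next block. This happens at most $2q^w$ times. So we reach a block $P$ where every obtainable label is zero or parallel to a reference label. These are rank conditions. Thus the reference labels, which are bounded data, determine all obtainable labels up to scalars in every representation.

We show that they determine each $\sigma(I)$. By elimination, a move on $J\subseteq I$ turns $\sigma(I)$ into the new $\sigma(I-J)$. So assume that $I$ has no nonempty admissible subset.

Draw $z\to y$ when $A_{zy}\ne0$, and $y\to z$ when $A_{zy}\ne f_zc_y$. A shortest directed cycle would be admissible, since both relevant matrices would be monomial. So $I$ can be ordered with all arcs forward, and its single vertices then satisfy (2). Compute $\sigma(I)$ backwards from the zero space: add $\langle c_y\rangle$ at a column, and intersect with $\ker f_z$ at a row. This uses only labels up to scalars.

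Finally, the product of the matrices $g$ from earlier blocks is also bounded data. ∎

The next lemma contains all the arithmetic.

**Lemma 11.** *Consider a tied star with $a,b\ge1$ and $d\ge\kappa-1$. Keeping many blocks and pivoting outside them, we can replace $R,C$ by $a$ rows and $b$ columns whose traces span the same spaces. We can do this so that, for some $u\in R$ and $v\in C$, the views of the blocks from $\{u,v\}$ are jointly tame.*

*Proof.* By duality assume $a\ge b$. Shrink $R,C$ so that their traces are independent. If $y$ has nonzero label and lies in a discarded block, pivot on $y$ and a row of $R$, and set the new row aside. The remaining rows are combinations annihilating $c_y$, and entries inside other blocks are unchanged. Call this *factoring out* $c_y$. The dual operation applies to $C$. Vertices set aside are restored at the end.

Factor out $b-1$ independent row labels, leaving one column $v$. Put $h=A[R,v]$.

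A *state* of a block is the result of pivots inside it. Its *shift* is the resulting change in $h$. Shifts in different blocks add. A *direction* is a nonzero column label in some state. Assume that all blocks realize the same pairs (shift, label). By using equal shifts in $p$ blocks, we can display any direction without changing $h$.

Call it a *closing* if, by choosing states in boundedly many blocks and factoring out $a-1$ directions, we leave a row $u$ with $A_{uv}=0$.

A closing proves the lemma. For each possible shift $t$ of $A_{uv}$, reserve $p-1$ blocks having states with shift $t$. Together with a state of shift $t$ in any further block, they give entry zero in $A$, and hence in every representation. So the shifts in the reserved blocks determine all shifts, and therefore all views from $\{u,v\}$.

**Case $k=1$.** Factor out any $a-1$ independent labels. Pivoting along a shortest path from $u$ to $v$ through a block gives a nonzero shift. At most $p-1$ copies of it give a closing.

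**Case $k>1$ and $q\ge9$.** Let $\ell=\lceil\log_2q\rceil$, so that $a\ge kp\ell$. Apply Lemma 4 to a block. The labels identify the space of linear dependencies of $M[H']$ with $F^R$, and circuits correspond to directions.

It suffices to show that every dependency $h$ lies in a proper subspace spanned by circuits. This property passes from a minor to the matroid. Circuits lift under contraction, and a deleted coordinate can be cleared by subtracting a multiple of one circuit.

By [8], $M[H']$ has a cocircuit of size at least $k(p-1)+2$ or a circuit of size at least $2\ell$.

In the first case use the minor $U_{1,m}$. After scaling, its dependencies are the vectors with sum zero. By Olson's theorem, $h$ has sum zero on a nonempty proper subset. The circuits inside that subset and inside its complement span a hyperplane containing $h$.

In the second case use the doubled $m$-circuit. Its dependencies have coordinates $(t,x_1,\dots,x_m)$, and its circuits are $(0,e_i)$ and $(1,x)$ for $x\in\{0,1\}^m$. Since $\binom{2\ell}{\ell}>q$, there are disjoint nonempty $I,J$ such that $h$ satisfies $\sum_Ix_i=\sum_Jx_j$. This hyperplane is spanned by the circuits
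$$(1,0),\qquad(1,e_i+e_j)\ \ (i\in I,\ j\in J),\qquad(0,e_l)\ \ (l\notin I\cup J).$$

**Case $q\in\{4,8\}$.** Here $a\ge2$. Factor out labels until two rows remain. A *step* is the change in $h$ caused by one pivot in some state. A *triangle* is, in some state, a row $z$ adjacent to $v$ and to columns $y,y'$ with independent labels. Its *sides* $\delta,\delta'$ are the steps of the pivots $zy$ and $zy'$. The vectors $\delta,\delta',\delta-\delta'$ are parallel to directions.

Every step is a sum of sides, by a formula valid in all representations. To see this, take a pivot $zy$ with nonzero step, and a shortest path from $\{z,y\}$ to a column whose label is not a multiple of $c_y$. Let $x$ be its first new vertex. If $x$ is that column, we have a triangle. Otherwise the pivot is the composite of two pivots, first on the edge from $x$ to one of $z,y$, and then on the edge from $x$ to the other. Both steps are multiples of $c_y$, and both edges are closer to the end of the path. Apply induction.

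Assume that all blocks have triangles with the same ordered triples of directions. For each triple, reserve a reference triangle, and display the three directions in other blocks. In any representation, a triangle with that triple in a further block has sides $x\delta,x\delta'$, where $\delta,\delta'$ are the reference sides and $x\in F^*$. If always $x=1$, then the shifts are tame and we are done.

Otherwise take a representation with $x\neq1$, and put the two blocks in the states displaying these triangles. Write $h=h_1\delta+h_2\delta'$. The additive subgroup $\{0,1,x,1+x\}$ has index at most 2, so it contains one of $h_1,h_2,h_1+h_2$. The corresponding functional annihilates a displayed direction. Its value can be changed by 0 or 1 in the first triangle, and by 0 or $x$ in the second. This gives a closing in that representation, and hence in $A$. ∎

**Proposition 12.** *A clean ring with $d\ge3$, or a clean star with $d\ge\kappa-1$, is not rich.*

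*Proof.* Apply Lemma 10, and also Lemma 11 for a star with $a,b\ge1$. Let $W$ be the union of the remaining blocks. Take two representations with the same matrix on $R\cup C$ and the same views supplied by those lemmas. It suffices to show that they agree on $[P_i|R\cup C]$ for every block in the middle third of $W$.

For a star, let $H=P_i$. In a ring, a tie $zy$ in $P_i$ that is not an edge gives a path $zy^+z^-y$, using copies of the labels in the next and previous blocks. So $P_i$ lies in one component $H$ of $P_{i-1}\cup P_i\cup P_{i+1}$. A *port* is a vertex of $R\cup C$ adjacent to $H$.

**Claim.** The representations are equivalent on $H+\rho$ for each port $\rho$.

*Stars.* For a nonempty set $\Phi$ of ports, call $S\subseteq H$ *$\Phi$-bad* if $\lambda_{H\cup\Phi}(S)=1$ and the representations are inequivalent on $S$ together with an outside neighbour in $H\cup\Phi$. If the claim fails, then $H$ is $\{\rho\}$-bad.

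Suppose that $S$ is $\Phi$-bad, the views from $\Psi$ agree, and $\rho'\in\Phi\cap\Psi$. The representations differ on a test in $H+\rho'$ with at least three elements in $S$. Lemma 9 gives a set $S'$ containing three of its elements, with $\lambda_{H\cup\Psi}(S')\le1$.

As $H+\rho'$ is connected, submodularity gives $\lambda_{H+\rho'}(S\cap S')\le1$. So $S\cap S'$ contains three elements of the test. The traces of $\Phi$ on $S$, and of $\Psi$ on $S'$, are spanned by outside vertices of $H+\rho'$. By Lemma 3(b), $S\cap S'$ is therefore $(\Phi\cup\Psi)$-bad.

Apply this with $R,\{u,v\},C$, in this order or its reverse. If $a=0$ or $b=0$, one application suffices. We obtain a hidden set, a contradiction.

*Rings.* Call a subset of $W$ *local* if it lies within boundedly many blocks of $P_i$. A nonempty local set has a local neighbour outside it.

Suppose that $a\ge2$ and $\lambda_{R\cup W}(S)\le1$. Then $S$ contains no block, so it splits a tie in each block it meets. Any $m$ such ties with equal entries, equal labels and the same end in $S$ give a triangular matrix of rank at least $m-1$. Hence $S$ meets boundedly many blocks. Truncating $S$ at missed blocks on either side does not increase its cut rank. So when $a\geq 2$, the sets supplied by Lemma 9 for local tests, or tests in $H+\rho$, may be taken local. The dual statement holds when $b\ge2$.

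Suppose that the claim fails, say with $\rho\in R$. If $a=1$, replace $\rho$ by a row of $P_{i-2}$ with proportional trace. If $a\ge2$, apply Lemma 9 and collapse the complement of the resulting local set to a local neighbour. Either way the representations differ on a local test $L$ inside $W$.

By duality we may now assume $a\ge2$. Take a local $S$ containing three elements of $L$ with $\lambda_{R\cup W}(S)\le1$. If $b=1$, later columns span the traces of $C$ on $S$, so $S$ has cut rank at most 1 in the chain. If $b\ge2$, take likewise a local $S'$ with $\lambda_{W\cup C}(S')\le1$. Since $\lambda_W(S\cup S')\ge1$, uncrossing as above shows that $S\cap S'$ has cut rank at most 1 in the chain and contains three elements of $L$. In either case Lemma 8 yields a hidden set. This proves the claim.

Scale $H$ so that the representations agree on it. Their traces at each port $\rho$ differ by a scalar $s_\rho$. For two ports in $R$, pivoting along a shortest path between them gives a column of $H$ adjacent to both. The views agree, so the two scalars are equal. The same holds in $C$.

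When both kinds of port occur, the two common scalars have product 1. For a ring, this follows from (2) at an edge of $H$ between blocks. For a star, it follows from a nonzero shift of $A_{uv}$. One further scaling of $H$ now makes all traces agree. ∎

## 6. Removing hidden sets

**Proposition 13.** *Suppose that there is a rich tied chain with bounded blocks and dimension $d\ge2$. Then there is a rich clean chain of dimension at least $d$, which is a ring if the first one is.*

*Proof.* Put $K=R\cup C$ and $N=K\cup\bigcup P_i$. The block $P_1$ lies in one component of $K\cup P_1$, and this component contains every vertex of $K$ adjacent to a block. Fix such a vertex $\rho$. By Lemma 3(a) and (R), there is a rich family of tests $L_i\ni\rho$ of $M[K\cup P_1\cup P_i]$.

If many of the triples $T_i=L_i-\rho$ lie in no hidden set, collapse the hidden sets and we are done. So assume that each $T_i$ lies in one.

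Let $X_i\subseteq N-K$ be the largest set containing $T_i$ with cut rank 1 in $N$. It exists by submodularity, and lies in $P_{i-1}\cup P_i\cup P_{i+1}$ by Lemma 8. Select many indices, at least ten apart and away from the ends. By duality assume that only columns of the selected $X_i$ have neighbours in $N-X_i$. The selected $X_i$ are then pairwise non-adjacent.

Call $Z$ *$i$-feasible* if $T_i\subseteq Z$ and $Z\cap N\subseteq X_i$. By 3-connectivity there is a minimal $N'\supseteq N$ in which all feasible sets have cut rank at least 2. Call those of cut rank 2 *$i$-tight*.

We define disjoint sets $Z_i$ in turn. If there is no $i$-tight set, put $Z_i=\varnothing$. Otherwise remove the earlier $Z_j$ from the largest $i$-tight set, obtaining $Z_i'$. This set is tight, because
$$\lambda(Z-Z_j)+\lambda(Z_j-Z)\le\lambda(Z)+\lambda(Z_j).$$
Let $Z_i$ be the union of its components meeting $T_i$. It too is tight.

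The $Z_i$ cover $N'-N$. Indeed, for $v\in N'-N$, minimality gives an $i$-feasible $Y$ with $\lambda_{N'-v}(Y)\le1$. Then $Y+v$ is tight, so $v$ is in an earlier $Z_j$ or in $Z_i'$. In the latter case (1) gives $\lambda_{N'-v}(Y\cap Z_i')\le1$. So $v$ must be adjacent to a component of $Y\cap Z_i'$ meeting $T_i$, and $v\in Z_i$.

Choose boundedly many *witnesses* outside $X_i\cup Z_i$ whose traces on it span all outside traces in $N'$. Let $N_i$ be the union of:

- $K$, $Z_i$ and $P_{i-2},\dots,P_{i+2}$;
- every block containing a witness;
- $Z_j,P_{j-1},P_j,P_{j+1}$, whenever $Z_j-N$ contains a witness.

We claim that no $S$ with $T_i\subseteq S\subseteq N_i-K$ has $\lambda_{N_i}(S)\le1$. For such a set, Lemma 8 and the maximality of $X_i$ give $S\cap N\subseteq X_i$. If $S\subseteq X_i\cup Z_i$, the witnesses give $\lambda_{N'}(S)\le1$, which is impossible. So $S$ meets some $Z_j$ with $j\neq i$.

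There is then an edge $xx'$ inside $Z_j$ with $x\in S$ and $x'\notin S$. There is also an edge $yy'$ in $N\cap N_i$ with $y\in S$ and $y'\notin S$. Neither $y$ nor $y'$ is in $Z_j$. As the cut has rank 1, both $xy'$ and $yx'$ are edges.

Thus the row and column $x,x'$ account for the whole cut rank 2 of $Z_j$. No vertex of $Z_j\cap N$ is adjacent to $y$, so the traces of these vertices outside $Z_j$ are all multiples of that of $x$. On $N_i-S$, the traces of $x$ and $y$ are proportional. Hence $(S\cup Z_j)\cap N$ has cut rank at most 1 in $N\cap N_i$. This contradicts Lemma 8 and proves the claim.

Each $N_i-K$ is a union of boundedly many blocks and sets $Z_j-N$, all of bounded cut rank. Pass to a sunflower. Add to $K$ the block $P_1$ and boundedly many vertices of the kernel spanning its outside traces. Apply Lemma 7(b) to the petals, and take the tie components containing the $P_i$.

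By the claim, no $T_i$ now lies in a hidden set. So the rich family of tests survives when the hidden sets are collapsed. ∎

## 7. Raising the dimension of a star

**Lemma 14.** *Let $\Pi$ be an induced path, and let $Q_i$ be many disjoint, pairwise non-adjacent connected sets. Suppose that each $Q_i$ meets $\Pi$ in a subpath with at least four vertices, whose two ends are the only vertices of $Q_i$ adjacent to $\Pi-Q_i$. Suppose that the subpaths and the gaps between them have even numbers of vertices.*

*Let $K$ be a bounded set disjoint from all these sets, whose traces on each $Q_i$ without its ends have rank at least $e$. Then, after pivots, many $Q_i$ are the blocks of a tied ring of dimension at least $e+2$.*

*Proof.* Pivot on the part of $\Pi$ from the first subpath to the last. For any subfamily, keep only $K$ and the chosen $Q_i$, and pivot back inside these $Q_i$. We recover the original matrix, with two exceptions. Consecutive subpaths are now joined by an edge, and entries inside $K$ or between $K$ and the ends may have changed. Call this the *sparse form*.

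In the sparse form, each non-extreme $Q_i$ has bounded cut rank, at least $e+2$. Apply Lemma 7(b) in the fully pivoted basis.

Suppose that many blocks have several tie components. Choose a component in each so that its set of labels, and that of the rest of its block, do not depend on the block. The union of these components has bounded cut rank, yet it splits many non-adjacent connected sets in the sparse form. So we may take the chain to be tied.

It is a ring, since the union of alternate blocks has large cut rank in the sparse form. ∎

**Proposition 15.** *If there is a rich tied star with bounded blocks and dimension $d\le\kappa-2$, then there is a rich tied chain with bounded blocks and larger dimension.*

*Proof.* Shrink $R\cup C$ to a set $K$ of $d$ vertices with independent traces. Assume that all matrices $A[K\cup P_i]$ are identical.

We will enlarge $K$ and the blocks by boundedly many vertices, apply Lemma 7(b), and take the tie component $Q_i\supseteq P_i$. We are done whenever

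**(†)** some combination of traces of $K^+$ vanishes on $P_i$ but not on $Q_i$.

For fixed $t$, colour each $2t$-tuple of blocks by the set of pairs $\gamma\ne\gamma'$ such that some vertex has trace $\gamma$ on the first $t$ blocks and $\gamma'$ on the last $t$. Apply Ramsey's theorem.

If a nonempty colour results for every $t$, we obtain many blocks $P_i$ and vertices $v_i$ such that $v_i$ has trace $\gamma$ on earlier blocks and $\gamma'$ on later ones. Add $v_i$ to $P_i$. It becomes tied to $P_i$, and it has a neighbour in another old block, so (†) holds.

Otherwise we may assume that each vertex $v$ has the same trace $\gamma(v)$ on all but boundedly many blocks. We may also assume that $\gamma(v)$ is spanned by the traces of $K$, since otherwise we add $v$ to $K$. The *residual* of $v$ is its row or column minus the corresponding combination of those of $K$. Put $Z=\{v:\gamma(v)\ne0\}$.

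**Case 1: many blocks $P_i$ lie in distinct components $H_i$ of $E-Z$.**

If all residuals of vertices of $Z$ vanish on many $H_i$, the union of half of these has cut rank at most $d$ in $M$. This contradicts the hypothesis on $M$.

So, for many $i$, there is a vertex $u_i\in H_i$ nearest to $P_i$ at which some $v_i\in Z$ has nonzero residual. Shorten a shortest path from $P_i$ to $u_i$ to bounded length by pivoting on interior vertices not adjacent to $P_i$. Residuals vanish at those vertices, so the residual at $u_i$ is unchanged.

Add the path to $P_i$. If many $v_i$ coincide, add that vertex to $K$, giving (†). Otherwise add $v_i$ to the block as well. Unless (†) holds, the copy of $v_i$ from the first block has zero residual at $u_i$. Then $v_i$ is tied to $u_i$, and $\gamma(v_i)\neq0$ gives (†).

**Case 2: one component of $E-Z$ contains many blocks.**

Grow a connected set $H$ by repeatedly joining a new block along a shortest path. Pivots on vertices adjacent to neither $H$ nor any block reduce each path to at most three interior vertices. Every vertex of $H$ is then within distance 3 of the block with which it was added.

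Suppose that some $o\in H$ is within bounded distance $r$, in $H$, of many blocks. Choose $r$ least. Then $r\ge2$, and by minimality there are many internally disjoint shortest paths from $o$ to blocks. Add their interiors to the blocks, and add $o$ to $K$. If an edge of such a path, other than the edge at $o$, were not a tie, a copy of its end nearer to $o$ would be within distance less than $r$ of many blocks. So the interiors lie in the $Q_i$, and $o$ gives (†).

Otherwise $H$ has bounded degree, and so contains a long shortest path $\Pi$. Choose far-apart blocks near $\Pi$. Let $Q_i$ consist of $P_i$, a short path to $\Pi$, and a bounded subpath of $\Pi$ containing all their neighbours on $\Pi$ in its interior. Lemma 14 gives dimension at least $d+2$. The entries defining $[P_i|K]$ are unchanged in the sparse form, so this ring is rich. ∎

## 8. Rings of dimension two

**Proposition 16.** *There is no rich clean ring of dimension 2.*

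*Proof.* Suppose there is one. Keep every third block. Between consecutive retained blocks, pivot on an edge from a row of the first spare block to a column of the second, and keep these two vertices.

By (2), with $a=b=1$, this gives a set $N$ consisting of connected *pieces* $N_i=P_i+r_i+s_i$. The row $r_i$ and the column $s_i$ have the traces that $R$ and $C$ had on $P_i$, up to scalars, and $r_is_i$ is an edge. The only edges between pieces are $s_ir_{i+1}$. The class of a representation on $N_i$, together with bounded data, determines $[P_i|R\cup C]$. So these classes form a rich family.

Call $r_1s_1r_2s_2\cdots$ the *spine*, and call a union of consecutive pieces a *run*.

**Step 1.** *Let $N_i$ lie well inside a run $X$. If $\lambda_X(S)\le1$ and $|S\cap N_i|\ge3$, then $S$ contains one of the tails $X_{\le i-3}$ and $X_{\ge i+3}$.*

Suppose not. If $S$ contains $N_{i-1}\cup N_i\cup N_{i+1}$, it splits both $X_{\le i-1}$ and $X_{\ge i+1}$, which is impossible. So it splits that middle run, and misses both tails. It then contains at most one spine vertex, and $|S\cap P_i|\ge2$.

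If $r_i\in S$, its neighbour $s_{i-1}$ forces $S\cap P_i$ to have no neighbour outside $S$. The case $s_i\in S$ is similar. In every case $S\cap P_i$ is hidden, a contradiction.

**Step 2.** *Lemma 14 cannot be applied with $e\ge1$, with $\Pi$ part of the spine, and with each $Q_i$ containing the pieces that its subpath meets.*

Otherwise choose an interior piece in each $Q_i$. The retained pieces form a run in the sparse form. By Step 1, no test of a chosen piece has three elements in a hidden set of the new ring. Collapsing gives a rich clean ring of dimension at least 3, contrary to Proposition 12.

In particular, taking $|K|=1$ shows that every vertex of $M$ is adjacent to boundedly many pieces.

**Step 3.** *Let $U$ be a long run with many pieces on both sides. Then $U$ contains consecutive long runs $U^-,D,U^+$ such that some path outside $N$ has no neighbours in $U^-\cup U^+$ and joins a neighbour of $D$ to a neighbour of $N-(U^-\cup D\cup U^+)$.*

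Choose a long run $I\subseteq U$ leaving a long *arm* on each side, and put $O=N-U$. By the hypothesis on $M$, there is a minimal $N'\supseteq N$ in which all sets containing $I$ and avoiding $O$ have cut rank at least 3.

We will find in each arm a long run with no neighbours in $N'-N$. Take these as $U^-$ and $U^+$. The required path must then exist. Otherwise $U^-\cup D\cup U^+$, together with the components of $N'-N$ adjacent to $D$, would have cut rank 2.

*Finding a chain.* For each $v\in N'-N$ there is a set $Y_v$ separating $I$ from $O$ with $\lambda_{N'-v}(Y_v)\le2$. So each such $v$ is a step in a maximal nested sequence of tight sets. Extend this sequence by $\varnothing$ and $N'$, and refine its other steps by the order of the pieces. All cut ranks remain at most 7.

Fix many non-adjacent long runs in one arm. Each set of the sequence splits boundedly many of them, and each step meets at most one. We can therefore coarsen to many steps, each containing one of these runs.

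Let $w$ be the least bound on the cut ranks of such a sequence. Divide the sequence into many long segments. If each segment had a set of cut rank below $w$ between its ends, alternate segments would give a sequence with smaller $w$. So some segment has no such set. Tutte's linking theorem and Lemma 7(a) make its steps the blocks of a chain, in a new basis.

Discard the two blocks containing the leftmost and rightmost of the chosen runs. By Lemma 10, some remaining block $W$ has tame views from $R$ and $C$.

*Finding a set of cut rank 2.* In the old basis, the traces of $N'-W$ on $W$ have bounded rank. By Step 2 they meet boundedly many pieces. So the chosen run in $W$ contains a long run $X$ with no neighbours in $N'-W$. Since minor operations commute, $M[X]$ is a represented minor of both $M[R\cup W]$ and $M[W\cup C]$ in the new basis.

By richness, for many pieces of $X$, two representations with the same views differ on a test of that piece. Lemma 9 gives sets containing three elements of the test, of cut rank at most 1 in $R\cup W$ and in $W\cup C$ respectively. By Step 1, each contains a tail of $X$.

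Choose two far-apart pieces for which the corresponding tails point the same ways. We obtain $S_1,S_2\subseteq W$, both containing a long run between these pieces, with $\lambda_{R\cup W}(S_1)\le1$ and $\lambda_{W\cup C}(S_2)\le1$. Put $S=S_1\cap S_2$. Counting row ranks and column ranks separately gives
$$\lambda_{N'}(S)\le\lambda_{R\cup W}(S_1)+\lambda_{W\cup C}(S_2)\le2.$$

The set $S$ misses the two extreme chosen runs, so it splits a connected part of $N$ on each side between them. It can split nothing further out. Hence $S\cap N$ lies in the arm.

*This set lies in $N$.* Suppose that $v\in S-N$. The set $Y_v$ splits boundedly many pieces. Exchanging the two sides if necessary, assume that a piece lies in $S-Y_v$. Then $\lambda_{N'-v}(S-Y_v-v)\ge2$. Apply (1) to $S$ and the complement of $Y_v$ in $N'-v$. It gives $\lambda_{N'}(Y_v-S)\le2$, although this set separates $I$ from $O$.

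Thus $S\subseteq N$ and $\lambda_{N'}(S)=2=\lambda_N(S)$. In the old basis, the traces of $N'-N$ on $S$ are therefore spanned by those of $N-S$. They vanish on the interior pieces of the long run in $S$. This proves Step 3.

**Step 4.** Choose the path in Step 3 minimal. Only its first vertex has neighbours in $D$, and only its last vertex has other neighbours in $N$. If the last vertex has a neighbour to the right of $U^+$, repeat Step 3 inside $U^+$. Otherwise repeat it inside $U^-$.

By symmetry we obtain many runs $D_1,D_2,\dots$ to the left of some piece, each with its path ending at a neighbour of the run $X'$ to the right of that piece. Let $X$ be the run to its left.

If the last vertices of the paths together meet many pieces of $X$, call them *terminals*. Otherwise shrink $X$ to a run that avoids these boundedly many pieces and contains many $D_j$, and use the corresponding first vertices as terminals.

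Let $H$ be the component containing $X'$ among the vertices neither in nor adjacent to $X$. In either case each terminal is adjacent to $H$. Each meets boundedly many pieces of $X$, and together they meet many.

We can shrink $X$ so that many terminals have their neighbours in pairwise disjoint runs. To see this, choose distinct representative pieces for many terminals, and consider the smallest run containing each terminal's neighbours. Either many of these runs are disjoint, or many share a piece. In the latter case, restrict to a side of that piece containing many representatives. Each remaining terminal loses a neighbouring piece, so this can happen only boundedly often.

Keep many terminals on the same side of the bipartition, with well-separated runs, and apply Lemma 5(b) in $H$. Its pivots do not change entries incident with $X$. Let $K$ consist of the centre of the spider. Let $Q_i$ consist of one leg without the centre, together with its terminal's run extended by a piece on each side. This contradicts Step 2. ∎

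## 9. Conclusion

*Proof of Theorem 1.* Lemmas 6 and 7(b) give a rich chain with bounded blocks. Entries between different tie components of a block vanish. So (R) gives a rich tied chain with bounded blocks.

Apply Proposition 15 boundedly many times, until this chain is a ring or has dimension at least $\kappa-1$. Proposition 13 gives a rich clean chain with the same property. This contradicts Proposition 12 or Proposition 16. ∎

*Proof of Corollary 2.* For (1), simplification does not change the number of inequivalent representations. In a simple vertically $\kappa$-connected matroid, a separation with $\lambda\le\kappa-2$ has a side of rank at most $\lambda$. So the matroid is 3-connected, and Theorem 1 applies with $s=q^\kappa$.

Part (2) follows from Theorem 1 with $s=2$ and the examples of [3].

For (3), we use the matroids of [3] with a suitable choice of weights. The *mace* is obtained by adding a point freely to $M(K_{m,n})$. For $n\ge m$ it is vertically $(m+1)$-connected [3].

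Take an additive subgroup $H\le F$ of order $p$ if $p$ is odd, and of order 4 if $p=2$. Write $F/H\cong\mathbb Z_p^j$, and put $m=j(p-1)+1$. Weight the vertices of $K_{m,n}$ as follows.

- The vertices on the side of size $n$ receive arbitrary nonzero weights in $H$.
- On the other side, $m-1$ vertices receive lifts of a basis of $F/H$, each repeated $p-1$ times.
- The last vertex receives the weight that makes the total zero.

Each bond either separates a single vertex on the side of size $n$, or splits the side of size $m$. In both cases each shore has nonzero weight. So the weight vector lies on no hyperplane of the signed incidence representation of $M(K_{m,n})$, and adding it represents the mace.

Non-proportional weight vectors give inequivalent representations, so there are at least $2^n/(q-1)$ of them. Boundedness therefore requires vertical connectivity at least $m+2\ge(k-1)(p-1)+2$. Finally, $kp\le4(k-1)(p-1)$. ∎
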